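# Wrong Exit Probabilities of Dependent High-Dimensional Random Walks in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequential multiple test errs when a $d$-dimensional random walk crosses a threshold $b$ in one of combinatorially many wrong regions. Existing feasible importance samplers for this probability restrict the dependence between coordinates, and are justified only as $b\to\infty$ with $d$ fixed. We give an algorithm with guarantees in both parameters that uses only ordinary samples of the increments. Suppose the coordinates are sub-Gaussian, with drifts bounded away from zero. If the increment is an arbitrarily dependent vector plus independent Gaussian noise of fixed variance, relative error $\varepsilon$ costs $(db/\varepsilon)^{O(1)}$ operations for the multidimensional Siegmund problem, the gap rule and the sum-intersection rule. Without noise, and with no assumption on the joint law, the first two problems are solved in quasi-polynomial time whenever the probability is at least $e^{-O(b)}$. In contrast, on a simple Gaussian example every mixture of exponential tilts has relative variance exponential in $d$, and the problem is NP-hard if neither the noise nor the lower bound is assumed. The proofs rest on new isoperimetric inequalities for product measures reweighted by a convex function of the sum.

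## 1. Introduction

Siegmund (1976) showed that one exponential change of measure estimates the error probability of a sequential probability ratio test with bounded relative error. When $d$ hypotheses are tested together, the test statistic is a random walk in $\mathbb R^d$ and there can be $2^d-1$ ways to be wrong. Such error probabilities are needed to calibrate thresholds; see, e.g., Liu and Song (2026). We ask whether they can be computed efficiently when the dimension is large, the event is rare and the data streams are dependent.

### 1.1. Problem description

Let $X_1,X_2,\ldots$ be i.i.d. in $\mathbb R^d$ and $S_n=X_1+\cdots+X_n$. A rule stops at $T=\inf\{n:G(S_n)>b\}$, and its *wrong exit probability* is
$$p=\mathbb P(T<\infty,\ S_T\text{ is wrong}).$$
We treat the three rules studied by Song and Fellouris (2025).

* **Multidimensional Siegmund problem.** $G(x)=\min_k\max(x_k/u,-x_k/\ell)$, and $x$ is wrong if some coordinate is positive.
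* **Gap rule.** $G(x)$ is the $m$-th largest coordinate minus the $(m+1)$-st largest, and $x$ is wrong unless its $m$ largest coordinates are the first $m$.
* **Sum-intersection rule.** $G(x)=\min_{|I|=L}\sum_{k\in I}|x_k|$, and $x$ is wrong if at least $L$ coordinates are positive.

The goal is relative error $\varepsilon$ at a cost polynomial in $d$, $b$ and $1/\varepsilon$.

### 1.2. Literature review

Collamore (2002) obtained asymptotically efficient (A.E.) mixtures of exponential tilts with one component per convex region. Continuous mixtures and state-dependent tilts appear in Chan and Lai (2007) and Dupuis and Wang (2007).

The closest work is Song and Fellouris (2025). They construct A.E. mixtures with polynomially many components, under inequalities between optimization problems involving the cumulant generating function. For equicorrelated normals with $d=50$, their guarantees reach correlation $0.54$ in the Siegmund problem with $\ell=u$, and $0.14$ for the sum-intersection rule with $L=3$. Asymptotic efficiency means relative variance $e^{o(b)}$ for fixed $d$, so it does not control the cost as $d$ grows.

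For Gaussian rare events with a smooth boundary and a single most likely point, Wang, Katsevich and Tong (2026) prove bounds that are explicit in the dimension. For one convex region and log-concave increments, the integration algorithm of Lovász and Vempala (2006) applies. Our regions are numerous and have corners, and our increments may be discrete or multimodal.

For discrete variables, Morris and Sinclair (2004) prove rapid mixing under a fixed number of linear constraints. Koehler, Lee and Risteski (2022) and Mikulincer and Sohn (2025) treat quadratic energies with few spectral outliers, and Eldan and Shamir (2022) study concentration under a discrete form of log-concavity. Mean-field bounds on the hypercube (Augeri, 2019) determine the logarithm of the integrals in Section 2 up to an error of order $\sqrt{n\log d}$. We know of no earlier relative-error algorithm, polynomial or quasi-polynomial in both $d$ and $b$, for general dependent increments.

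### 1.3. Contributions and organization

**(i).** We give a polynomial-time algorithm for all three rules when the increments contain independent Gaussian noise (Theorem 3.1). The joint law of the remaining part is unrestricted, and is accessed only by sampling.

**(ii).** Without noise, we give a quasi-polynomial algorithm for the Siegmund problem and the gap rule under arbitrary dependence (Theorem 3.2).

**(iii).** We bound the bottlenecks that a convex Lipschitz penalty on the sum can create in a product measure, with no regularity assumption on its factors (Theorem 2.1). This is the main ingredient.

**(iv).** We show that mixtures of tilts cannot achieve (i), and that the unrestricted problem is NP-hard (Theorems 4.1 and 4.2).

**Organization.** Section 2 treats a single convex penalty at a fixed time. Section 3 reduces wrong exits to that case. Section 4 contains the negative results, and Section 5 concludes. Most proofs are in the appendices.

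**Notations.** Throughout, $d\ge2$, $b\ge1$ and $0<\varepsilon\le1/2$. We write $[d]=\{1,\dots,d\}$, $\|\cdot\|$ for the *maximum* norm, $O^t$ for the closed $t$-neighborhood of $O$ in that norm, $\nu(f)$ for $\int f\,d\nu$, and KL for relative entropy. Positive constants $c,C$ may change between lines. They depend only on a parameter $\kappa\ge2$ and, in Section 2 and Appendix A, on $R$ and $\kappa'$. An *operation* is a real arithmetic step or comparison, an evaluation of $\exp$, $\log$, the normal distribution function or its inverse, a uniform random number, or a call to a supplied routine.

## 2. Simulation under Convex Penalties

Let $H:\mathbb R^d\to\mathbb R$ be convex and $R$-Lipschitz for $\|\cdot\|$, where $R\ge1$. Its subgradients then have $\ell_1$ norm at most $R$.

**Definition 2.1.** $H$ is *$\beta$-soft* if for each $s$ there are $\theta\in\partial H(s)$ and $h_k(s)\ge0$ with $\sum_kh_k(s)\le\beta$ such that
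$$H(s+y)\le H(s)+\theta\cdot y+\sum_kh_k(s)e^{2|y_k|}\qquad\text{for all }y\in\mathbb R^d.$$

### 2.1. Isoperimetry for the Gibbs sampler

For $i\in[n]$, let $\mu_i$ be uniform on a list of $M$ vectors of norm at most $B$, where $B\ge1$. Repeated entries count as distinct. On the product of the lists, define
$$\pi(x)\propto\exp\{-H(x_1+\cdots+x_n)\}.$$
The Gibbs sampler $K$ picks a uniform site $i$ and redraws $x_i$ from $\pi(\cdot\mid x_{-i})$. The *conductance* of a nonempty set $A$ is $\sum_{x\in A}\pi(x)K(x,A^c)/\pi(A)$. Put $N=\max(n,M,d,e^{B^2})$.

**Theorem 2.1.**

(i) *The spectral gap of $K$ is at least $\exp(-C\log^4N)$.*

(ii) *Suppose that $H$ is $\beta$-soft with $\beta\le1$, and that $\mu_i(e^{(32+2R)|y_k|})\le\kappa'$ for all $i,k$. Then every $A$ with $\pi(A)\le e^{-C(1+n\beta^2)}$ has conductance at least $N^{-C}$.*

*Proof.* See Appendices A.1–A.3. ∎

Part (ii) does not assert rapid mixing. It says that any trap for the chain has substantial mass, and this is enough for a particle method.

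### 2.2. A particle algorithm

Let $Y_i$ be i.i.d. with $\mathbb E\exp(Y_{1,k}^2/\kappa^2)\le2$ for all $k$. Let $w>0$ satisfy $|\log w+H|\le R$, and let $\varphi:(\mathbb R^d)^n\to[0,1]$. We are given routines that sample $Y_1$, evaluate $w$, and draw a Bernoulli variable with mean $\varphi(y_1,\dots,y_n)$. Set
$$\mathcal Z=\mathbb E\,w(Y_1+\cdots+Y_n),\qquad \mathcal I=\mathbb E[\varphi(Y_1,\dots,Y_n)\,w(Y_1+\cdots+Y_n)].$$
We run the resample-move scheme of Gilks and Berzuini (2001) on a product of empirical measures, as used by Kuntz, Crucinio and Johansen (2022).

**Step 1.** Fill $n$ lists of length $M$ with independent copies of $Y_1$.

**Step 2.** Start from $N_{\rm p}$ empty paths and $\widehat{\mathcal Z}_0=w(0)$. For $j=1,\dots,n$, give weight $w(s+y)/w(s)$ to each extension of a current path with sum $s$ by an entry $y$ of list $j$. Let $\widehat{\mathcal Z}_j$ be $\widehat{\mathcal Z}_{j-1}$ times the average weight. Draw $N_{\rm p}$ extensions independently, in proportion to their weights. Apply to each $t_0$ steps of the Gibbs sampler for $\pi_j(x)\propto w(x_1+\cdots+x_j)$.

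**Step 3.** Return $\widehat{\mathcal Z}_n$ times the average of one Bernoulli draw per final path.

**Theorem 2.2.** *For suitable $M,N_{\rm p},t_0$, the output is within $\varepsilon\mathcal Z$ of $\mathcal I$ with probability at least $3/4$. The number of operations is at most $\exp(C\log^4(nd/\varepsilon))$. If $H$ is $\beta$-soft with $\beta\le1$, then $(nd/\varepsilon)^Ce^{Cn\beta^2}$ operations suffice.*

*Proof.* See Appendix A.4. ∎

## 3. Simulation of Wrong Exit Probabilities

The first two conditions constrain only the one-dimensional marginals and the parameters of the rule.

**(C1)** $\mathbb E\exp(X_{1,k}^2/\kappa^2)\le2$ for all $k$.

**(C2)** $\mathbb EX_{1,k}\le-1/\kappa$ for all $k$, except that for the gap rule $\mathbb EX_{1,k}\ge1/\kappa$ when $k\le m$. Also $\ell,u\in[1/\kappa,\kappa]$ and $L\le\kappa$, while $m\in[d-1]$ is arbitrary.

**(C3)** $X_i=Y_i+Z_i$, where $Z_i\sim\mathcal N(0,\kappa^{-2}I_d)$ is independent of $Y_i$.

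**Theorem 3.1.** *Assume (C1)–(C3). For each of the three rules, there is an algorithm that, given a sampler for $Y_1$, uses $(db/\varepsilon)^C$ operations and returns $\widehat p$ with*
$$\mathbb P(|\widehat p-p|\le\varepsilon p)\ge3/4.$$

**Theorem 3.2.** *Assume (C1) and (C2). For the Siegmund problem and the gap rule, there is an algorithm that, given a sampler for $X_1$, uses $\exp(C\log^4(db/\varepsilon))$ operations and returns $\widehat p$ with*
$$\mathbb P\big(|\widehat p-p|\le\varepsilon\max(p,e^{-\kappa b})\big)\ge3/4.$$

**Example 1 (correlated normals).** A normal increment satisfies (C3) if its covariance has smallest eigenvalue at least $\kappa^{-2}$. Theorem 3.1 therefore covers the equicorrelated examples of Song and Fellouris (2025) for every fixed $\rho\in[0,1)$. It also covers normal observations whose means have bounded random effects with any joint law.

**Example 2 (dependent discrete streams).** Theorem 3.2 applies to Bernoulli log-likelihood ratios under any joint law of the $d$ outcomes.

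### 3.1. Reduction to polynomially many boxes

At exponential scale, a sample mean has only polynomially many possible approximate locations. This is a probabilistic counterpart of the scarcity of large-margin labelings used by Karnin et al. (2012).

**Lemma 3.3.** *Assume (C1) and fix $\eta,a>0$. There is $C'=C'(\kappa,\eta,a)$ with the following property. Put $n_0=\lceil C'\log d\rceil$, $\alpha=e^{-(8a+12)n_0}$ and $q(v,r)=\mathbb P(\|S_{n_0}/n_0-v\|\le r)$. Then*
$$\mathbb P\big(q(S_n/n,\eta)<\alpha\big)\le e^{-an}\qquad\text{for all }n\ge4n_0.$$

*Proof.* See Appendix B.1. ∎

A *box* is a product of $d$ closed intervals. All are half-lines, except at most $\kappa$ that are bounded and have length at least one. Put $p_*=p$ in the setting of Theorem 3.1, and $p_*=\max(p,e^{-\kappa b})$ in that of Theorem 3.2.

**Lemma 3.4.** *In either setting, $p_*\ge e^{-C(b+\log d)}$. There are constants $R\ge1$ and $C_1$ such that the following holds when $b\ge C_1\log(d/\varepsilon)$. In $(db/\varepsilon)^C$ operations one can list triples $(n,O,E)$, where $cb\le n\le Cb$, the box $O$ has finite endpoints in $[-Cb,Cb]$, and the event $E\subset\{S_n\in O\}$ is decidable from $X_1,\dots,X_n$ in polynomial time. With probability at least $0.95$, the list satisfies*
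$$\Big|p-\sum\mathbb P(E)\Big|\le\frac{\varepsilon p_*}4,\qquad \sum_{t=0}^\infty e^{-Rt}\,\mathbb P(S_n\in O^t)\le(db/\varepsilon)^Cp_*\quad\text{for every triple.}\tag{3.1}$$

*Proof.* See Appendices B.2 and B.3. ∎

### 3.2. A soft penalty for a box

Under (C3), define
$$\Psi(s,t)=-\log\mathbb P(s+Z_1+\cdots+Z_n\in O^t),\qquad H(s)=\min_{t\ge0}\{Rt+\Psi(s,t)\}.\tag{3.2}$$

**Lemma 3.5.** *This $H$ is convex and $R$-Lipschitz. If $n\ge C\log d$, it is $\beta$-soft with $\beta\le1$ and $n\beta^2\le C\log d$.*

*Proof.* See Appendix B.4. ∎

*Proof of Theorems 3.1 and 3.2.* Take $C_1$ large enough for Lemma 3.5 to apply to all listed $n$. If $b<C_1\log(d/\varepsilon)$, then $1/p_*\le(d/\varepsilon)^C$. Plain Monte Carlo then suffices, with paths truncated at time $C\log(d/\varepsilon)$ as justified by (B.2) below. Otherwise, apply Lemma 3.4 and consider one triple.

For Theorem 3.2, take $Y=X$, $H=R\operatorname{dist}(\cdot,O)$, $w=e^{-H}$ and $\varphi=\mathbf 1_E$.

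For Theorem 3.1, note that $Y$ inherits (C1) by Jensen's inequality. Take $H$ from (3.2) and
$$w(s)=\max_{t=0,1,\dots}e^{-Rt-\Psi(s,t)},\qquad \varphi=\frac{\mathbb P(E\mid Y_1,\dots,Y_n)}{w(Y_1+\cdots+Y_n)}.$$
Since $\Psi$ decreases in $t$, we have $|\log w+H|\le R$. The maximizing $t$ is at most $\Psi(s,0)$, which is polynomially bounded on the sums that the algorithm visits. To draw a Bernoulli variable with mean $\varphi$, put $s=\sum_iY_i$ and output zero with probability $1-e^{-\Psi(s,0)}/w(s)$. Otherwise, draw the noise conditionally on $S_n\in O$ and output $\mathbf 1_E$. This takes one truncated normal variable and one Gaussian bridge per coordinate.

In both cases $\mathcal I=\mathbb P(E)$, and (3.1) gives $\mathcal Z\le(db/\varepsilon)^Cp_*$. Apply Theorem 2.2 with accuracy a sufficiently high power of $\varepsilon/(db)$. Take medians of $C\log(db/\varepsilon)$ runs and add the results over all triples. Under (C3), the factor $e^{Cn\beta^2}$ is at most $d^C$. ∎

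## 4. Negative Results

Let $\mathbb P_\theta$ be the law under which the increments are exponentially tilted by $\theta$.

**Theorem 4.1.** *Consider the Siegmund problem with $X_1\sim\mathcal N(-\frac12\mathbf 1,I_d)$, $u=1$, $\ell=2$ and $b=d^3$. For all large $d$ and every probability measure $\nu$ on $\mathbb R^d$, the importance sampling estimator with proposal $\int\mathbb P_\theta\,\nu(d\theta)$ has second moment at least $e^{cd}p^2$.*

*Proof.* See Appendix C.1. ∎

For this walk, Theorem 4.4 of Song and Fellouris (2025) gives an A.E. mixture for each fixed $d\ge6$. Asymptotic efficiency can therefore hide an exponential relative variance on instances that Theorem 3.1 solves in polynomial time.

**Theorem 4.2.** *Consider the Siegmund problem with $b=\ell=u=1$ and normal increments with all means $-1$, all variances at most one, and a given rational covariance matrix. It is NP-hard to approximate $\log(1/p)$ within any constant factor.*

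*Proof.* See Appendix C.2. ∎

These instances satisfy (C1) and (C2) with $\kappa=3$. A relative-error guarantee thus requires a further hypothesis, such as (C3) or a lower bound on $p$.

## 5. Conclusions

Neither the number of exit regions nor the dependence between streams prevents efficient estimation of wrong exit probabilities. Our guarantees are theoretical: the exponents are large, and we make no claim about practical speed. We do not treat marginals with only exponential tails, or events requiring a growing number of errors, such as the modified Siegmund problem of Song and Fellouris (2025). We also leave open whether the bound in Theorem 3.2 can be made polynomial.

## Appendix A. Proofs regarding convex penalties

### A.1. A sequential coupling

We use the coupling of Marton (1996) to prove a tangent inequality for relative entropy. The model is the HWI inequality of Otto and Villani (2000) and its discrete versions in Gozlan et al. (2014).

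Let $Q,Q'$ be laws on the product of the lists, with $Q$ of full support. Generate $U\sim Q$ and $U'\sim Q'$ one site at a time, and let $\mathcal G_i=\sigma(U_{\le i},U'_{\le i})$. Put $Q_i=Q(\cdot\mid U_{<i})$ and $Q'_i=Q'(\cdot\mid U'_{<i})$. With probability $\min(Q_i(y),Q_i'(y))$, set $U_i=U_i'=y$. Otherwise, draw them independently from the normalized measures $(Q_i-Q_i')_+$ and $(Q_i'-Q_i)_+$. By construction,
$$\text{given }\mathcal G_i,\quad U_{>i}\sim Q(\cdot\mid U_{\le i})\quad\text{and}\quad U'_{>i}\sim Q'(\cdot\mid U'_{\le i}).\tag{A.1}$$
Consequently,
$$a_i:=\mathbb P(U_i\ne U_i'\mid\mathcal G_{i-1},U)=\big(1-Q'_i(U_i)/Q_i(U_i)\big)_+,$$
and the symmetric formula holds for $a_i':=\mathbb P(U_i\ne U_i'\mid\mathcal G_{i-1},U')$.

Put $r_i=\mathbb E\,\mathrm{KL}(Q_i'\|Q_i)$. Since $(1-z)_+\le2(1-\sqrt z)_+$ and relative entropy dominates $\sum_y(\sqrt{Q_i(y)}-\sqrt{Q_i'(y)})^2$,
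$$\mathbb Ea_i^2\le4r_i,\qquad\mathbb E(a_i')^2\le4r_i.\tag{A.2}$$

Write $S=\sum_iU_i$ and $S'=\sum_iU'_i$, and select $\vartheta(U)\in\partial H(S)$. We have
$$\mathrm{KL}(Q'\|\pi)-\mathrm{KL}(Q\|\pi)=\mathbb E[\log Q'(U')-\log Q(U)+H(S')-H(S)].$$
The chain rule and convexity now give
$$\mathrm{KL}(Q'\|\pi)-\mathrm{KL}(Q\|\pi)\ge\sum_i\Big(r_i+\mathbb E\Big[\log\frac{Q_i(U_i')}{Q_i(U_i)}+\vartheta(U)\cdot(U_i'-U_i)\Big]\Big).\tag{A.3}$$

### A.2. Proof of Theorem 2.1(i)

*Step 1: a self-consistent tilt.* Let $\mu_i^\theta(y)\propto e^{-\theta\cdot y}$ on list $i$. Set $\theta_n(x)=\vartheta(x)$. Going backward, let $\theta_{i-1}(x_{<i})$ be a fixed point of
$$\theta\mapsto\sum_y\mu_i^\theta(y)\,\theta_i(x_{<i},y).$$
This is a continuous self-map of the $\ell_1$ ball of radius $R$, so Brouwer's theorem supplies one. Define $Q$ by $Q_i=\mu_i^{\theta_{i-1}}$. Then $\theta_i=\mathbb E[\vartheta(U)\mid U_{\le i}]$.

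Write $\vartheta(U)=\mathbb E[\Xi\mid U]$, where $\Xi$ takes values in the $2d$ vertices of that ball. Apply Pinsker's inequality to the successive conditional laws of $\Xi$. Their expected relative entropies add up to the mutual information between $\Xi$ and $U$, so
$$\sum_i\mathbb E\|\theta_i-\theta_{i-1}\|_1^2\le2R^2\log(2d).$$
By (A.1), the expectation in (A.3) equals $\mathbb E[(\theta_i-\theta_{i-1})\cdot(U_i'-U_i)]$. By (A.2), this is at least
$$-2B\,\mathbb E[a_i\|\theta_i-\theta_{i-1}\|_1]\ge-r_i/2-8B^2\,\mathbb E\|\theta_i-\theta_{i-1}\|_1^2.$$
Therefore, for every $Q'$,
$$\sum_ir_i\le2\,\mathrm{KL}(Q'\|\pi)+\delta,\qquad\delta:=32B^2R^2\log(2d).\tag{A.4}$$

*Step 2: variance of additive functions.* Couple $U'\sim Q'$ and $U''\sim\pi$ to $U\sim Q$ as above, independently given $U$. Then
$$\mathbb P(U_i'\ne U_i''\mid U')\le\mathbb P(U_i'\ne U_i\mid U')+\mathbb E[\mathbb P(U_i\ne U_i''\mid U)\mid U'].$$
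Jensen's inequality, (A.2) and (A.4) give
$$\mathbb E\sum_i\mathbb P(U_i'\ne U_i''\mid U')^2\le16(\mathrm{KL}(Q'\|\pi)+\delta).$$
The same bound holds when conditioning on $U''$.

Let $F=\sum_if_i(x_i)$ and $V=\sum_if_i(x_i)^2$, with $\pi(f_i)=0$ and $\pi(V)=1$. Bound $|f_i(U_i')-f_i(U_i'')|$ by $(|f_i(U_i')|+|f_i(U_i'')|)\mathbf 1\{U_i'\ne U_i''\}$. Cauchy–Schwarz yields
$$Q'(F)\le4\sqrt{\mathrm{KL}(Q'\|\pi)+\delta}\,\big(\sqrt{Q'(V)}+1\big).$$
For $t\ge1$ with $z=\pi(F>t)>0$, take $Q'=\pi(\cdot\mid F>t)$. This gives $t^2z\le64(\delta+\log(1/z))$. Considering separately $z\le t^{-2}$ and $z>t^{-2}$, and doing the same for $-F$, we obtain
$$\pi(|F|>t)\le128(\delta+2\log t)/t^2.$$
Every one-site probability is at least $e^{-2RB}/M$, so $|F|\le N^C$. Integrating the tail and rescaling,
$$\operatorname{Var}_\pi\Big(\sum_if_i\Big)\le\Lambda\sum_i\operatorname{Var}_\pi(f_i),\qquad\Lambda:=C\log^3N.\tag{A.5}$$
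Fixing some sites only translates $H$. Hence (A.5) also holds for every such conditional law.

*Step 3: the spectral gap.* Inequality (A.5) is spectral independence, and we follow the argument of Alev and Lau (2020) and Anari, Liu and Oveis Gharan (2020). Let $\nu$ be a conditional law with $j$ free sites. For any $g$, put $g_i=\nu(g\mid x_i)-\nu(g)$. Since $\sum_i\nu(g_i^2)=\operatorname{Cov}_\nu(g,\sum_ig_i)$, (A.5) and Cauchy–Schwarz imply $\sum_i\nu(g_i^2)\le\Lambda\operatorname{Var}_\nu(g)$.

Conditioning on one more uniformly chosen site thus retains, on average, a fraction at least $1-\Lambda/j$ of the variance. Continue until at most $j_0=\lceil2\Lambda\rceil$ sites are free. The total fraction retained is at least $n^{-2\Lambda}$.

The remaining law has density between $e^{-2RBj_0}$ and $e^{2RBj_0}$ relative to a product measure. Comparison with the Efron–Stein inequality for that measure gives
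$$\operatorname{Var}_\pi(g)\le n^{2\Lambda}e^{4RBj_0}\sum_i\pi(\operatorname{Var}(g\mid x_{-i})).$$
The last sum is $n$ times the Dirichlet form of $K$. ∎

### A.3. Proof of Theorem 2.1(ii)

We first bound moments of the one-site conditional laws. Let $s$ be the sum of the other sites, and take $\theta$ from Definition 2.1. Convexity gives $e^{-H(s+y)}\le e^{-H(s)-\theta\cdot y}$. Softness and Jensen's inequality give $\mu_i(e^{-H(s+y)})\ge ce^{-H(s)}$. Moreover, $e^{-2\theta\cdot y}$ is at most a convex combination of the $e^{2R|y_k|}$. By Cauchy–Schwarz,
$$\pi(e^{16|x_{i,k}|}\mid x_{-i})\le C\qquad\text{for all }i,k,x_{-i}.\tag{A.6}$$

Suppose that $\pi(A)\le1/2$ and that $A$ has conductance $\lambda<N^{-C}$, with $C$ large. We show that $\log(1/\pi(A))\le C(1+n\beta^2)$. Take
$$Q=\tfrac12\pi(\cdot\mid A)+\tfrac12\pi(\cdot\mid A^c),\qquad Q'=\pi.$$
Let $\partial$ consist of the configurations whose membership in $A$ can be changed by altering one site. Each single-site transition has probability at least $e^{-2RB}/(nM)$. By reversibility,
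$$Q(\partial)\le nMe^{2RB}\lambda\le\min\{1/(4n),e^{-16B}\}.\tag{A.7}$$

Let $U^{i,y}$ be $U$ with site $i$ replaced by $y$. Then
$$Q_i(y)/Q_i(U_i)=\mathbb E[Q(U^{i,y})/Q(U)\mid U_{\le i}].$$
The two values of $dQ/d\pi$ have ratio at most $1/\pi(A)$. Jensen's inequality and (A.1) therefore give
$$\mathbb E\log\frac{Q_i(U_i')}{Q_i(U_i)}\ge\mathbb E[H(S)-H(S-U_i+U_i')]-Q(\partial)\log\frac1{\pi(A)}.$$
Insert this in (A.3), and use $\mathrm{KL}(Q\|\pi)\ge\frac12\log(1/\pi(A))-\log2$. The result is
$$\frac14\log\frac1{\pi(A)}\le\log2+\sum_i(\mathbb E\Delta_i-r_i),\tag{A.8}$$
where $\Delta_i=H(S-U_i+U_i')-H(S)-\vartheta(U)\cdot(U_i'-U_i)$.

Write $s=S-U_i$, $x=U_i$ and $y=U_i'$. Convexity, followed by softness at $s$, gives
$$\Delta_i\le H(s+y)+H(s+2x-y)-2H(s+x)\le2\cdot\mathbf 1\{x\ne y\}\sum_kh_k(s)\big(e^{8|x_k|}+e^{8|y_k|}\big).$$

Consider the terms in $x$. The conditional laws of site $i$ under $Q$ and $\pi$ agree, unless $U_{-i}$ has completions in both $A$ and $A^c$. In that case $U\in\partial$. Hence (A.6) and (A.7) imply $\mathbb E\sum_kh_k(s)e^{16|x_k|}\le C\beta$. By (A.2) and Cauchy–Schwarz, these terms contribute
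$$2\,\mathbb E\Big[a_i\sum_kh_k(s)e^{8|x_k|}\Big]\le C\beta\sqrt{r_i}.$$

Consider the terms in $y$. Given $\mathcal G_{i-1}$ and $\{U_i\ne U_i'\}$, the variable $U_i'$ is independent of $U$. We may therefore replace $h_k(s)$ by its conditional mean $\bar h_k$, which is $\mathcal G_{i-1}$-measurable and satisfies $\sum_k\bar h_k\le\beta$. Since $Q_i'$ is a mixture of the laws in (A.6), these terms contribute
$$2\,\mathbb E\Big[a_i'\sum_k\bar h_ke^{8|y_k|}\Big]\le C\beta\sqrt{r_i}.$$

Thus $\mathbb E\Delta_i-r_i\le C\beta^2$, and (A.8) completes the proof. ∎

### A.4. Proof of Theorem 2.2

*Step 1: the lists.* Regard $w$ as a function of a path through its sum. For $0\le g\le w$, the average of $g$ over the product of the lists is unbiased for $\mathbb Eg$. Group pairs of paths by the set $J$ of sites at which they use the same entry. This bounds the variance by
$$\sum_{\emptyset\ne J\subset[n]}M^{-|J|}\,\mathbb E\big[\mathbb E(w\mid Y_J)^2\big].$$
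Removing the increments in $J$ changes $\log w$ by at most $2R+R\sum_{i\in J}\|Y_i\|$. The last expectation is therefore at most $e^{8R}\rho^{|J|}\mathcal Z^2$, where
$$\rho=\mathbb Ee^{2R\|Y_1\|}\big/\big(\mathbb Ee^{-R\|Y_1\|}\big)^2\le Cd^2.$$
The variance is thus at most $e^{8R}((1+\rho/M)^n-1)\mathcal Z^2$.

Choose $M=\lceil Cnd^2/\varepsilon^2\rceil$ and $B^2=\kappa^2\log(200nMd)$. By Chebyshev's inequality and union bounds, the following hold with probability at least $0.9$:

* the list averages of $w$ and $\varphi w$ are within $\varepsilon\mathcal Z/2$ of $\mathcal Z$ and $\mathcal I$;
* all entries have norm at most $B$;
* the moment condition of Theorem 2.1(ii) holds with $\kappa'=C$.

Fix such lists. Then $N\le(nd/\varepsilon)^C$.

*Step 2: a Nash inequality.* Replacing $e^{-H}$ by $w$ changes probabilities and conductances by bounded factors. By Theorem 2.1, for each $j\le n$ every set of $\pi_j$-mass at most $1/D$ has conductance at least $1/D$. Here $D=\exp(C\log^4N)$ in general, and $D=N^Ce^{Cn\beta^2}$ in the soft case.

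Let $K_j$ be the Gibbs sampler for $\pi_j$, with Dirichlet form $\mathcal E$. As in Goel, Montenegro and Tetali (2006), for $f\ge0$ put $g=(f-D\pi_j(f))_+$. Its support has mass at most $1/D$. Integrating over the level sets of $g^2$ gives
$$\frac{\pi_j(g^2)}D\le\frac12\sum_{x,y}\pi_j(x)K_j(x,y)|g(x)^2-g(y)^2|\le\sqrt{2\mathcal E(g)\pi_j(g^2)}.$$
Hence $\mathcal E(f)\ge\mathcal E(g)\ge(\pi_j(f^2)-2D\pi_j(f)^2)/(2D^2)$. Since $K_j$ is an average of orthogonal projections, $\pi_j((K_jf)^2)\le\pi_j(f^2)-\mathcal E(f)$. Iterating,
$$\pi_j((K_j^{t}f)^2)\le e^{-t/(2D^2)}\pi_j(f^2)+2D\pi_j(f)^2.\tag{A.9}$$

*Step 3: the particles.* We use the usual martingale decomposition of the error. Lee and Santana-Gijzen (2024) give related bounds under mixture assumptions.

Let $\mathcal Z_j$ be the average of $w$ over the product of the first $j$ lists. Define the kernel
$$\mathcal Q_jf(x)=\frac1M\sum_y\frac{w(x,y)}{w(x)}K_{j+1}^{t_0}f(x,y),$$
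so that $\mathcal Z_j\pi_j\mathcal Q_j=\mathcal Z_{j+1}\pi_{j+1}$. Put $f_n=\varphi$, $f_j=\mathcal Q_jf_{j+1}$ and $v_j=\mathcal Z_jf_j/\mathcal Z_n$. Then $\pi_j(v_j)=\pi_n(\varphi)\le1$.

The weights lie in $[1/\Gamma,\Gamma]$, where $\Gamma=e^{RB+2R}$. By Jensen's inequality,
$$\pi_j(v_j^2)\le\Gamma^2\pi_{j+1}\big((K_{j+1}^{t_0}v_{j+1})^2\big).$$
Take $t_0=\lceil2D^2\log(2\Gamma^2)\rceil$. Backward induction with (A.9) gives $\pi_j(v_j^2)\le4\Gamma^2D$.

Let $\gamma_j$ be $\widehat{\mathcal Z}_j$ times the empirical law of the particles. Its conditional mean given the previous stages is $\gamma_{j-1}\mathcal Q_{j-1}$. Hence $\mathbb E\gamma_j=\mathcal Z_j\pi_j$, and $\gamma_j(f_j)$ is a martingale starting at the list average of $\varphi w$. Its $j$-th increment has conditional variance at most $\widehat{\mathcal Z}_j\,\gamma_{j-1}\mathcal Q_{j-1}(f_j^2)/N_{\rm p}$.

The variable $\widehat{\mathcal Z}_j$ is determined at stage $j-1$. Discard the $j$-th increment if $\widehat{\mathcal Z}_j>100n\mathcal Z_j$. By Markov's inequality, nothing is discarded with probability at least $0.99$. The retained increments have total variance at most $400n^2\Gamma^2D\mathcal Z_n^2/N_{\rm p}$. When $\widehat{\mathcal Z}_n\le100n\mathcal Z_n$, the Bernoulli draws add at most $(100n\mathcal Z_n)^2/N_{\rm p}$. Since $\mathcal Z_n\le2\mathcal Z$, Chebyshev's inequality with $N_{\rm p}=\lceil Cn^2\Gamma^2D/\varepsilon^2\rceil$ finishes the proof. ∎

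## Appendix B. Proofs regarding wrong exit probabilities

### B.1. Proof of Lemma 3.3

Clip each coordinate of each increment to $[-B_0,B_0]$, and let $\bar S_n$ be the resulting walk. For any fixed $\lambda$, (C1) gives $\mathbb Ee^{\lambda(|X_{1,k}|-B_0)_+}\le e$ once $B_0$ is large. By Chernoff's bound, we can choose $B_0=B_0(\kappa,\eta,a)$ so that
$$\mathbb P(\|S_n-\bar S_n\|>\eta n/4)\le de^{-(8a+13)n}\qquad\text{for all }n.$$
With $C'\ge1$, this is at most $\alpha$ when $n=n_0$.

Let $\xi_1,\dots,\xi_r$ be the clipped averages over consecutive blocks of length $n_0$, where $r=\lfloor n/n_0\rfloor\ge4$. Call a block *close* if $\|\xi_j-\bar S_n/n\|\le\eta/8$. Condition on the multiset of the $n$ increments. Hoeffding's (1963) inequality for sampling without replacement shows that a block fails to be close with probability at most $2d\exp(-n_0\eta^2/(128B_0^2))$. This is at most $1/4$ for large $C'$. So at least $r/2$ blocks are close with conditional probability at least $1/2$.

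The event $F=\{q(S_n/n,\eta)<\alpha,\ \|S_n-\bar S_n\|\le\eta n/4\}$ depends only on the multiset. Put $\bar q(v)=\mathbb P(\|\xi_1-v\|\le\eta/4)$. On $F$, each close block satisfies
$$\bar q(\xi_j)\le q(\xi_j,\eta/2)+\alpha<2\alpha,$$
and all other close blocks lie within $\eta/4$ of it. Take a union bound over the set of close blocks, and condition on its first member. Since the blocks are independent,
$$\mathbb P(F)\le2\cdot2^r(2\alpha)^{r/2-1}\le2(32\alpha)^{r/4}\le2e^{-(a+1)n}.$$
Adding the clipping probability proves the lemma. ∎

### B.2. Supporting bounds

Condition (C1) gives $|\mathbb EX_{1,k}|\le\kappa$ and
$$\mathbb P(|S_{n,k}-\mathbb ES_{n,k}|\ge z)\le2e^{-cz^2/n}.\tag{B.1}$$
A wrong exit at time $n$ forces some coordinate to deviate from its mean by at least $n/\kappa$. Therefore
$$\mathbb P(\text{wrong exit after time }n)\le Cde^{-cn}.\tag{B.2}$$

For the Siegmund problem and the gap rule, we also have
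$$\mathbb P(G(S_n)>b,\ S_n\text{ is wrong})\le np.\tag{B.3}$$
Indeed, on this event there is a linear functional, positive at $S_n$, whose positivity at time $T$ makes the exit wrong. It is $x_k$ for the Siegmund problem, and $x_k-x_{k'}$ with $k'\le m<k$ for the gap rule. Real numbers with positive sum have a cyclic shift whose partial sums are all positive: start after the last minimum of the partial sums (cf. Spitzer, 1956). So one of the $n$ cyclic shifts of the increments makes a wrong exit by time $n$. Each shift has the original law, which proves (B.3).

Finally, we prove the lower bound on $p$ under (C3). Let $n=\lceil C(b+\log d)\rceil$. Let $I$ be $\{1\}$, $\{m,m+1\}$ or $[L]$, according to the rule, and let $\omega_k$ be the sign opposite to the drift of coordinate $k$. With probability at least $1/2$,
$$\omega_kS_{n,k}\le-n/(2\kappa)\ \text{ for all }k\notin I,\qquad\sum_{i\le n}\sum_{k\in I}Y_{i,k}^2\le Cn.$$
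This event does not involve the noise in the coordinates $I$. Given all other variables, that noise makes $\omega_kX_{i,k}\ge1$ for all $i\le n$ and $k\in I$ with probability at least $\prod_{i,k}e^{-C(1+Y_{i,k}^2)}\ge e^{-Cn}$. The rule then stops by time $n$, and its exit is wrong. Hence $p\ge e^{-C(b+\log d)}$.

### B.3. Proof of Lemma 3.4

The first claim follows from Appendix B.2 and the definition of $p_*$. We choose $C_1$ last. As $b\ge\log d$, there is a constant $C_0$ with $p_*\ge e^{-C_0b}$. Call an event *negligible* if its probability is at most $e^{-(C_0+1)b}$. For large $C_1$, this is at most $\varepsilon p_*/20$.

Stopping requires $\|S_n\|\ge b/\kappa$. By (B.1) and (B.2), there are constants $C_2,C_3\ge1$ such that a wrong exit at a time outside $[b/C_2,C_2b]$ is negligible, and so is $\{\max_{n\le C_2b}\|S_n\|>C_3b\}$.

Put $\gamma=1/(2\kappa C_2)$ and $\eta=\gamma/20$. Apply Lemma 3.3 with $a=C_2(C_0+2)$. The event that $q(S_n/n,\eta)<\alpha$ for some $n\ge b/C_2$ is then negligible too.

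*Step 1: a pilot run.* Draw $\lceil C\alpha^{-2}\rceil$ copies of $S_{n_0}/n_0$ as candidates. Using fresh samples, estimate $q(v,2\eta)$ to within $\alpha/4$ for each candidate $v$. Let $\mathcal V$ contain those with estimate at least $\alpha/2$. This costs $d^C$ operations. With probability at least $0.95$,

(a) $q(v,2\eta)\ge\alpha/4$ for all $v\in\mathcal V$;

(b) every $z$ with $q(z,\eta)\ge\alpha$ lies within $3\eta$ of $\mathcal V$.

To see (b), take a maximal family of such points $z$ at mutual distances greater than $2\eta$. Their $\eta$-balls are disjoint, so there are at most $1/\alpha$ of them. With high probability each ball contains a candidate. That candidate has $q(\cdot,2\eta)\ge\alpha$, so it is retained.

From now on assume (a) and (b). By (a) and (B.1), $\|v\|\le C$ on $\mathcal V$.

*Step 2: the boxes.* Each $v\in\mathcal V$ contributes the following boxes to a family $\mathcal O$.

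* *Siegmund problem.* Suppose all $|v_k|\ge\gamma$ and $A=\{k:v_k>0\}$ is nonempty. Take $\{x_k\ge bu\text{ on }A,\ x_k\le-b\ell\text{ off }A\}$.
* *Gap rule.* Suppose $G(v)\ge\gamma$ and the $m$ largest coordinates of $v$ form a set $A\ne[m]$. For each integer $|z|\le C_3b+1$, take $\{x_k\ge z+b-1\text{ on }A,\ x_k\le z\text{ off }A\}$.
* *Sum-intersection rule.* Range over sets $I$ of size $L$, over sign vectors $\omega$ with at least $L$ positive entries and $\omega_kv_k\ge\gamma$ off $I$, and over integers $z_k\ge0$, $k\in I$, with $b-L\le\sum_Iz_k\le b$. Put $z_k=\max_{j\in I}z_j$ off $I$. Take $\{\omega_kx_k\ge z_k\text{ for all }k,\ \omega_kx_k\le z_k+1\text{ on }I\}$.

Thus $|\mathcal O|\le(db)^C$. Outside the three negligible events, a wrong exit at time $n$ satisfies
$$\operatorname{dist}(S_n,O)\le C_4\|X_n\|\quad\text{for some }O\in\mathcal O,\qquad C_4:=\kappa C_3.\tag{B.4}$$
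To check this, choose $v\in\mathcal V$ within $3\eta$ of $S_n/n$. For the first two rules, $S_n$ itself lies in a box contributed by $v$. For the third, let $I$ index the $L$ smallest absolute coordinates of $S_n$. The others exceed $b/L\ge2\gamma n$ in absolute value, so $bS_n/G(S_n)$ lies in a box contributed by $v$. Its distance from $S_n$ is at most $C_3(G(S_n)-b)$. This is at most $C_3L\|X_n\|$, because $G(S_{n-1})\le b$.

*Step 3: enlarging a box.* We claim that for $O\in\mathcal O$, $b/(2C_2)\le n\le C_2b$ and $t\ge0$,
$$\mathbb P(S_n\in O^t)\le(db)^Ce^{C_5t}p_*.\tag{B.5}$$
With $C_5\ge C_0$, this is trivial for $t\ge b$. Let $t<b$. We append steps that carry the walk into the wrong region.

For the first two rules, call a block of $n_0$ steps *good* if its average $\xi$ lies within $2\eta$ of the point $v$ that contributed $O$. For the third, call it good if $\gamma/2\le\omega_k\xi_k\le C$ for all $k$.

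A block is good with probability at least $e^{-Cn_0}$. For the first two rules this is (a). For the third, (a) and (B.1) applied to $Y$ show that, with probability at least $\alpha/8$, we have $|\xi_k-v_k|\le2\eta$ off $I$ and the averages of $Y$ on $I$ are bounded by $C$. The noise on $I$ is independent of this event. It puts all $\omega_k\xi_k$, $k\in I$, in $[1,2]$ with probability at least $e^{-Cn_0}$.

Let $r$ be the least multiple of $n_0$ exceeding $8(t+1)/\gamma+C_6$, with $C_6$ chosen below, and put $n'=n+r$. Since $C_1$ is chosen last, we may assume $n_0,C_6\le b$. Then $n'\le C_7b$, with $C_7$ independent of $C_6$.

All blocks between times $n$ and $n'$ are good with probability at least $d^{-C}e^{-Ct}$, independently of $S_n$. It thus suffices to bound by $Cbp_*$ the probability that they are good and $S_n\in O^t$.

For the first two rules, this event makes $S_{n'}$ wrong with $G(S_{n'})>b$, and (B.3) applies.

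For the third rule, it implies the event
$$F=\Big\{\omega_kS_{n',k}\ge z_k+\gamma r/4\ \text{ for all }k,\quad\sum_{k\in I}|S_{n',k}|\le b+C_8r\Big\},$$
with $C_8$ independent of $C_6$. On $F$ we have $G(S_{n'})>b$. Choose a set $I'$ of $L$ indices with $\omega_k=1$, and put
$$\delta_{i,k}=S_{n'-i,k}-(1-i/n')S_{n',k}.$$
Suppose that $F$ holds and that, for a small constant $\zeta$,
$$|\delta_{i,k}|\le\zeta(i+r)\qquad\text{for all }0\le i\le n',\ k\in I\cup I'.\tag{B.6}$$
Write $T=n'-i$. Then
$$b<\sum_{k\in I}|S_{T,k}|\le(1-i/n')(b+C_8r)+L\zeta(i+r).$$
If $L\zeta\le1/(4C_7)$, this forces both $i\le Cr$ and $1-i/n'\ge c$. For $k\in I'$ we obtain $S_{T,k}\ge c\gamma r/4-\zeta(C+1)r$. This is positive for small $\zeta$, so the exit is wrong.

It remains to show that (B.6) is likely. Let $F'$ be the event that $\sum_{i\le n'}X_{i,k}^2\le Cn'$ for all $k\in I\cup I'$. By (C1), a large $C$ gives $\mathbb P((F')^c)\le e^{-C_0b}\le p_*$. Both $F$ and $F'$ depend only on the multiset of increments. Condition on a multiset for which $F'$ holds.

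Then $-\delta_{i,k}$ is a centered sum of $i$ draws without replacement. Its variance is at most $Ci$, and $\delta_{i,k}/(n'-i)$ is a martingale. Doob's inequality on the first half of the time range, and time reversal on the second, give $\mathbb E\max_{i\le j}\delta_{i,k}^2\le Cj$. Summing Markov's inequality over $j=r,2r,4r,\dots$ shows that (B.6) fails with probability at most $C/(\zeta^2r)$. This is at most $1/2$ for large $C_6$. Hence $\mathbb P(F)\le2p+p_*$, and (B.5) follows.

*Step 4: the last increment.* Let $h=\lceil C\log(db/\varepsilon)\rceil$. By independence and (B.5),
$$\begin{aligned}\mathbb P\big(\operatorname{dist}(S_n,O)\le C_4\|X_n\|,\ \|X_n\|>h\big)&\le\sum_{j\ge h}\mathbb P(\|X_n\|>j)\,\mathbb P\big(S_{n-1}\in O^{(C_4+1)(j+1)}\big)\\&\le(db)^Cp_*\sum_{j\ge h}e^{Cj-j^2/\kappa^2}.\end{aligned}$$
With a large constant in $h$, the total over $O\in\mathcal O$ and $n\in[b/C_2,C_2b]$ is at most $\varepsilon p_*/10$.

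For each such pair, list the triple $(n,O^{C_4h},E)$. Here $E$ is the event that a wrong exit occurs at time $n$ and that $O$ is the first member of $\mathcal O$ with $S_n\in O^{C_4h}$. These events are disjoint. By (B.4), they omit at most $3\varepsilon p_*/20+\varepsilon p_*/10=\varepsilon p_*/4$ of the wrong exit probability. The second bound in (3.1) follows from (B.5) with $R=C_5+1$. ∎

### B.4. Proof of Lemma 3.5

The set $\{(s,z,t):t\ge0,\ s+z\in O^t\}$ is convex. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $\Psi$ is convex, and hence so is $H$. The inequality $\Psi(s+y,t+\|y\|)\le\Psi(s,t)$ gives the Lipschitz bound.

Fix $s$ and a minimizing $t$. Write $\Psi(x,t)=\sum_k\psi_k(x_k)$. Then
$$H(s+y)-H(s)\le\sum_k\big(\psi_k(s_k+y_k)-\psi_k(s_k)\big).$$
Both sides vanish at $y=0$, and the right side is smooth. Therefore the only subgradient of $H$ at $s$ is $\theta=(\psi_k'(s_k))_k$. In particular, $\|\theta\|_1\le R$.

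Put $\tau=n/\kappa^2\ge1$. For a bounded interval, $\psi_k''\le1/\tau$, so we may take $h_k=1/\tau$.

For a half-line, let $\lambda=\phi/\Phi$ be the ratio of the standard normal density to its distribution function. In the standardized variable $z$,
$$|\psi_k'|=\lambda(z)/\sqrt\tau,\qquad\psi_k''=\lambda(z)(\lambda(z)+z)/\tau.$$
We have $\lambda(z)+z\le1+z_+$ everywhere, and $\lambda(z)(1+z)\le C/d$ for $z\ge2\sqrt{\log d}$. Thus
$$0\le\psi_k''\le\beta_0(|\psi_k'|+1/d),\qquad\beta_0=C\sqrt{(\log d)/\tau}\le1.$$
By Grönwall's inequality, $\psi_k''(s_k+y)\le\beta_0(|\theta_k|+1/d)e^{|y|}$. Since $y^2\le e^{|y|}$, Taylor's theorem allows $h_k=\beta_0(|\theta_k|+1/d)$. Altogether,
$$\sum_kh_k\le(R+1)\beta_0+\kappa/\tau\le C\sqrt{(\log d)/n}.\qquad∎$$

## Appendix C. Proofs regarding the negative results

### C.1. Proof of Theorem 4.1

Take $n=(4-1/d)b$, and consider the event that coordinate $1$ exceeds $b$ and all others are below $-2b$. The Gaussian exponents add up to
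$$b\,\frac{9-11/(4d)}{8-2/d}\le\frac{9b}8-\frac{d^2}{16}.$$
The bound $1-\Phi(z)\ge ce^{-z^2/2}/(1+z)$ and (B.3) give $p\ge\exp(-9b/8+d^2/16-Cd\log d)$. Wrong exits after time $4b$ have probability at most
$$d\sum_{n>4b}e^{-(b+n/2)^2/(2n)}\le Cde^{-9b/8}\le p/4.$$

Let $n\le4b$. Call a coordinate of $S_n$ *near* if it lies outside $[-2b,b]$ but within $\sqrt n$ of that interval. The mean $-n/2$ lies in the interval. Given $G(S_n)>b$ and the signs of $S_n$, the coordinates are therefore independent, and each is near with probability at least $2/3$.

Let $E$ be the event of a wrong exit by time $4b$ with at least $d/2$ near coordinates. Hoeffding's inequality and (B.3) give
$$\mathbb P(E)\ge3p/4-(4b)^2e^{-cd}p\ge p/2.$$

Under any $\mathbb P_\theta$, the coordinates of $S_n$ are independent normals with variance $n$. If a coordinate is near with probability at least $1/4$, its mean is within $C\sqrt n$ of an endpoint. It then lies in $[-2b,b]$ with probability at least $c$.

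If there are at least $d/8$ such coordinates, then $\mathbb P_\theta(G(S_n)>b)\le e^{-cd}$. Otherwise, the expected number of near coordinates is at most $3d/8$, and Hoeffding's inequality applies. Summing over $n$ gives $\mathbb P_\theta(E)\le4be^{-cd}$, uniformly in $\theta$.

The same bound holds for any mixture $\mathbb Q$. By Cauchy–Schwarz, the second moment of the estimator is at least $\mathbb P(E)^2/\mathbb Q(E)\ge p^2e^{cd}/(16d^3)$. ∎

### C.2. Proof of Theorem 4.2

It is NP-complete to decide whether a 3-uniform hypergraph has a two-coloring with no monochromatic edge (Lovász, 1973). Take such a hypergraph on $q$ vertices, with $q$ large, and let $\zeta\sim\mathcal N(0,I_q)$.

The increment has one coordinate $-1+\lambda(\zeta)/a$ for each linear form $\lambda$ and each $a\in q^{-2}\mathbb Z$ in the corresponding range:

* $\lambda(y)=\pm y_i$, with $a\in[1,10]\cup[11,q^2]$;
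* $\lambda(y)=\pm(y_i+y_j)$ for $i\ne j$, with $a\in[9,12]$;
* $\lambda(y)=\pm(y_i+y_j+y_k)$ for each edge $\{i,j,k\}$, with $a\in[30,33]$.

Thus $d\le Cq^5$. Let $y$ be the average of the first $n$ copies of $\zeta$. The coordinates of $S_n$ are $n(\lambda(y)/a-1)$.

Suppose that a proper coloring exists, and encode it by a vector with entries $\pm10.5$. With probability at least $e^{-Cq}$, each of the first $100$ copies of $\zeta$ is within $0.1$ of this vector. Then $|\lambda(y)/a-1|>0.03$ for every coordinate, and one coordinate with $\lambda=\pm y_1$ and $a=1$ stays positive. A wrong exit occurs by time $100$, so $p\ge e^{-Cq}$.

Conversely, suppose a wrong exit occurs at a time $n\le q^2$ with $\|y\|\le q^2$. Stopping gives $|\lambda(y)-a|>q^{-2}$ for all listed pairs, so each $\lambda(y)$ avoids its whole range. In particular, each $|y_i|$ lies in $[0,1)\cup(10,11)$.

A positive coordinate forces some $|y_i|>1$. The pair constraints then put every $|y_i|$ in $(10,11)$. The edge constraints show that the signs of $y$ form a proper coloring. Hence, if no proper coloring exists,
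$$p\le2q^3e^{-q^4/2}+d\sum_{n>q^2}e^{-n/2}\le e^{-q^2/4}.$$
For large $q$, any constant-factor approximation of $\log(1/p)$ distinguishes the two cases. ∎
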